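\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K^n_e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Logarithmic Brunn--Minkowski and Minkowski inequalities\\
for the Monge--Amp\`ere eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the logarithmic Minkowski inequality for the Monge--Amp\`ere
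eigenvalue of origin-symmetric convex bodies in every dimension.
This settles uniqueness in the associated even $L_p$ Minkowski problem
for all $p\geq0$. We also prove the logarithmic Brunn--Minkowski
inequality for the eigenvalue, with its equality cases, for all
symmetric planar bodies and for unconditional bodies in every dimension.
On these classes it strengthens Salani's inequality, and the exponent
$p=0$ is optimal. The proof interpolates the sublevel bodies of two
eigenfunctions and tests the result against the Monge--Amp\`ere measure
of a third.
\end{abstract}

\section{Introduction}

Let $n\geq2$, and let $K\subset\R^n$ be a convex body.
Its Monge--Amp\`ere eigenvalue $\lambda(K)$ is the unique positive
number for which the problem
\begin{equation}\label{eq:eigen}
 \det D^2u=\lambda(K)|u|^n\quad\text{in }\inte K,
 \qquad u=0\quad\text{on }\partial K
\end{equation}
has a nonzero convex solution. It was introduced by Lions \cite{Lions}
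for smooth uniformly convex bodies and characterized variationally by
Tso \cite{Tso}. Le \cite{Le} extended the theory to all convex bodies.
For an invertible linear map $T$ one has
$\lambda(TK)=|\det T|^{-2}\lambda(K)$.
Salani \cite{Sal} proved the Brunn--Minkowski inequality
\begin{equation}\label{eq:salani}
 \lambda\bigl((1-t)K+tL\bigr)^{-1/(2n)}
 \geq(1-t)\lambda(K)^{-1/(2n)}+t\lambda(L)^{-1/(2n)}.
\end{equation}
The inequality and its equality case for nonsmooth bodies are due to
Le \cite{Le,Le2}. Yan and Jiang \cite{YJ} study $L_p$ versions for a
generalized Monge--Amp\`ere equation.

For origin-symmetric bodies, the Brunn--Minkowski inequality for volume
has a logarithmic strengthening. B\"or\"oczky, Lutwak, Yang, and Zhang
\cite{BLYZ} conjectured it and proved it in the plane, and Saroglou
\cite{Sar1} treated unconditional bodies. A proof in all dimensions
appeared in \cite{OAI}. Liu, Sun, and Xiong \cite{LSX} extended it to
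centered bodies and determined the equality cases.

Crasta and Fragal\`a \cite{CF} raised the corresponding questions for
variational functionals: does the logarithmic inequality hold, and does
the first variation of the functional determine the body?
See also Hu \cite{Hu}. Liu, Lu, and Sun \cite{LLS} have answered both
for torsional rigidity, the first Dirichlet eigenvalue of the Laplacian,
spectral zeta functions, and chord integrals. Their argument represents
each functional through log-concave integrals over Cartesian powers of
the body. For the first three functionals, the representation comes from
the heat semigroup and depends on linearity.

We consider the two questions for the fully nonlinear problem
\eqref{eq:eigen}. To our knowledge, neither has been answered for
$\lambda$ in any dimension. We answer the second in all dimensions.
We answer the first in the plane and for unconditional bodies;
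\emph{we do not settle it for arbitrary symmetric bodies when $n\geq3$.}

Two earlier techniques enter the proof. One is to apply a logarithmic
volume inequality to sublevel sets and combine it with a one-dimensional
estimate in the height; see Crasta and Fragal\`a \cite{CF2} and, in
infinitesimal form, Kolesnikov \cite{Kol}. The other is to rescale the
vertices of a polar polytope, as in Saroglou's proof of the dual
logarithmic Brunn--Minkowski inequality \cite{Sar2}.

\subsection{The geometric setting}

Write $\Ke$ for the class of origin-symmetric convex bodies in $\R^n$.
The volume, support function, and surface area measure of $K$ are denoted
by $|K|$, $h_K$, and $S_K$. A set is unconditional if it is invariant under
all coordinate sign changes. For a continuous function $g$ on $\R^n$,
positive away from the origin and positively homogeneous of degree one,
its Wulff shape is
\[
 [g]=\{x\in\R^n:\langle x,y\rangle\leq g(y)\text{ for all }y\in\R^n\}.
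\]
The logarithmic Brunn--Minkowski inequality for volume
(\cite{OAI}; \cite[Theorem 1.1]{LSX}) states that
\begin{equation}\label{eq:logbm}
 \bigl|[h_K^{1-t}h_L^t]\bigr|\geq|K|^{1-t}|L|^t,
 \qquad K,L\in\Ke,\quad 0<t<1.
\end{equation}
By \cite[Theorem 1.1]{LSX}, equality holds exactly when
\begin{equation}\label{eq:split}
 K=N_1+\dots+N_r,\qquad L=c_1N_1+\dots+c_rN_r,
\end{equation}
where $c_i>0$ and the $N_i$ are symmetric convex bodies in complementary
subspaces. In the plane this means that $K$ and $L$ are dilates, or
parallelograms with parallel sides \cite{BLYZ}.

We use the following facts from \cite[Theorem 1.1]{Le}.
Problem \eqref{eq:eigen} has a nonzero convex solution in
$C(K)\cap C^\infty(\inte K)$, unique up to a positive factor.
The eigenvalue is continuous in the Hausdorff metric, and
\begin{equation}\label{eq:rayleigh}
 \lambda(K)=\min_v\frac{\int_K|v|\det D^2v}{\int_K|v|^{n+1}\dd x}.
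\end{equation}
The minimum is over nonzero convex $v\in C(K)$ vanishing on $\partial K$,
and $\det D^2v$ denotes the Monge--Amp\`ere measure.
We fix the eigenfunction $u_K$ by requiring
\begin{equation}\label{eq:normalization}
 I_K:=\int_K|u_K|^{n+1}\dd x=\frac{n+1}{\lambda(K)}.
\end{equation}
By uniqueness, $u_K$ has every linear symmetry of $K$.

For $K\in\Ke$, let $G_K=\nabla u_K(\inte K)$, and define a measure $\mu_K$
on $\sph$ by
\begin{equation}\label{eq:mu}
 \int_{\sph}\varphi\dd\mu_K
 =\frac1{2n}\int_{G_K}\varphi\Bigl(\frac y{|y|}\Bigr)h_K(y)\dd y.
\end{equation}
Lemma~\ref{lem:identities} shows that $\mu_K$ is a probability measure.
If $K$ is smooth and uniformly convex, with Gauss map $\nu_K$, then
\[
 \dd\mu_K(\theta)=\frac{h_K(\theta)\,
 |\nabla u_K(\nu_K^{-1}(\theta))|^{n+1}}{2n(n+1)}\dd\theta.
\]
This measure plays the part of the normalized cone-volume measure:
Proposition~\ref{prop:variation} identifies it with the logarithmic first
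variation of $\lambda^{-1/(2n)}$.

\subsection{The main theorems}

For $R>0$, put
\[
 \Theta(R)=\int_0^1\max\bigl\{1,\;R\,(1-\tau^{1/(n+1)})^n\bigr\}\dd\tau.
\]
This function is continuous, equals one for $R\leq1$, and exceeds one for
$R>1$.

\begin{theorem}[The logarithmic Brunn--Minkowski inequality]\label{thm:bm}
Let $K,L\in\Ke$. Assume that $n=2$, or that both bodies are unconditional.
For $0<t<1$, put $M=[h_K^{1-t}h_L^t]$. Then
\begin{equation}\label{eq:main}
 \lambda(M)\leq\lambda(K)^{1-t}\lambda(L)^t,
\end{equation}
with equality if and only if \eqref{eq:split} holds. More precisely,
\begin{equation}\label{eq:remainder}
 \Theta\left(\frac{|M|}{|K|^{1-t}|L|^t}\right)\lambda(M)
 \leq\lambda(K)^{1-t}\lambda(L)^t.
\end{equation}
\end{theorem}

Since $M\subset(1-t)K+tL$, this strengthens \eqref{eq:salani} on the
stated classes. Corollary~\ref{cor:lp} gives the $L_p$ inequalities for
$p>0$ and shows that they fail for every $p<0$.
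The next theorem has no restriction other than symmetry.

\begin{theorem}[The logarithmic Minkowski inequality]\label{thm:mink}
For all $n\geq2$ and $K,L\in\Ke$,
\begin{equation}\label{eq:mink}
 \int_{\sph}\log\frac{h_L}{h_K}\dd\mu_K
 \geq\frac1{2n}\log\frac{\lambda(K)}{\lambda(L)},
\end{equation}
with equality if and only if $K$ and $L$ are dilates.
\end{theorem}

The even $L_p$ Minkowski problem for $\lambda$ asks for a body $K\in\Ke$
with a prescribed measure
\[
 \mu_{K,p}=\lambda(K)\,h_K^{-p}\mu_K.
\]

\begin{corollary}[Uniqueness]\label{cor:unique}
Let $n\geq2$, $p\geq0$, and $K,L\in\Ke$. If $\mu_{K,p}=\mu_{L,p}$, then
$K=L$.
\end{corollary}

The recent inequality \eqref{eq:logbm} is used in
Theorem~\ref{thm:mink}, and its equality case is used for the equality
case of Theorem~\ref{thm:bm}. The proof of \eqref{eq:remainder} does not
depend on \cite{OAI,LSX}.

\section{Proof of the main theorems}

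We begin with three integrals over the gradient image of an eigenfunction.
Minkowski's inequality in dimension $2n+1$ then bounds the $L^{n+1}$ norm
of any nonnegative concave function by an integral over this image.
We apply the bound to a function built from the sublevel bodies of two
other eigenfunctions. The construction depends on two homogeneous changes
of the gradient variable. Piecewise linear changes give
Theorem~\ref{thm:bm}, and radial changes give Theorem~\ref{thm:mink}.

\subsection{Integrals over the gradient image}

For $K\in\Ke$ and $y\in\R^n$, set
\[
 u_K^*(y)=\max_{x\in K}\bigl(\langle x,y\rangle-u_K(x)\bigr),
 \qquad D_K(y)=u_K^*(y)-h_K(y)\geq0.
\]
The first identity below is the known expression of the Monge--Amp\`ere
energy through the Legendre transform; compare \cite[Section 2]{Zhou}.

\begin{lemma}\label{lem:identities}
The set $G_K$ equals $\{D_K>0\}$ and is an open star-shaped neighborhood
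of the origin. Moreover,
\begin{equation}\label{eq:identities}
 \int_{\R^n}D_K\dd y=1,\qquad
 \int_{G_K}u_K^*\dd y=2n+1,\qquad
 \int_{G_K}h_K\dd y=2n.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript from $u$, $D$, $G$, and $I$, and write
$\lambda=\lambda(K)$. By \eqref{eq:eigen}, the Hessian of $u$ is positive
definite in $\inte K$. Hence $\nabla u$ is a diffeomorphism onto $G$, with
inverse $\nabla u^*$.

The maximum of $\langle x,y\rangle-u(x)$ over $\partial K$ is $h_K(y)$.
If $D(y)>0$, the maximum over $K$ is therefore attained in the interior,
and $y\in G$. If $y\in G$, the maximum is attained only at
$\nabla u^*(y)$, so $D(y)>0$.

For $\theta\in\sph$, the function
\[
 d(r)=D(r\theta)
 =\max_{x\in K}\bigl(|u(x)|-r(h_K(\theta)-\langle x,\theta\rangle)\bigr)
\]
is convex and nonincreasing, and $d(0)>0$. Thus $G$ is a star-shaped
neighborhood of the origin. Also $d(r)\to0$ as $r\to\infty$, since $u$ is
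continuous and vanishes on $\partial K$. Tonelli's theorem gives
\[
 \int_0^\infty\bigl(d(r)-rd'(r)\bigr)r^{n-1}\dd r
 =(n+1)\int_0^\infty d(r)r^{n-1}\dd r.
\]
At $y=r\theta\in G$ we have
$d-rd'=u^*(y)-\langle y,\nabla u^*(y)\rangle=|u(\nabla u^*(y))|$.
For almost every other $r$, the same expression $d-rd'$ is zero.
Integration in $\theta$ yields
\[
 (n+1)\int_{\R^n}D\dd y=\int_K|u|\det D^2u\dd x=\lambda I=n+1.
\]

Integration by parts along rays gives
$\int_K\langle x,\nabla u\rangle|u|^n\dd x=nI/(n+1)$. Consequently,
\[
 \int_Gu^*\dd y
 =\lambda\int_K\bigl(\langle x,\nabla u\rangle+|u|\bigr)|u|^n\dd x
 =\frac{2n+1}{n+1}\lambda I=2n+1.
\]
The third identity is the difference of the other two.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $M\in\Ke$. Let $f$ be a nonzero, nonnegative, upper semicontinuous
concave function on a convex body $N\subset\R^n$, and put
$H_f(y)=\max_{x\in N}(\langle x,y\rangle+f(x))$. Then
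\begin{equation}\label{eq:dual}
 \left(\frac1{I_M}\int_Nf^{n+1}\dd x\right)^{1/(2n+1)}
 \leq\frac1{2n+1}\int_{G_M}H_f\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Consider the convex bodies
\[
 Q=\{(x,z)\in M\times\R^{n+1}:|z|\leq|u_M(x)|\},\qquad
 Q'=\{(x,z)\in N\times\R^{n+1}:|z|\leq f(x)\}.
\]
If $\sigma$ is the area of $\mathbb S^n$, then
$|Q|=\sigma I_M/(n+1)=\sigma/\lambda(M)$, and
$|Q'|/|Q|=I_M^{-1}\int_Nf^{n+1}\dd x$.

Up to a set of area zero, $\partial Q$ consists of the points
$(x,|u_M(x)|\omega)$ with $x\in\inte M$ and $\omega\in\mathbb S^n$.
The vector $(\nabla u_M(x),\omega)$ is an outer normal there, and the area
element is $(1+|\nabla u_M|^2)^{1/2}|u_M|^n\dd x\dd\omega$.
Since $h_{Q'}(y,\omega)=H_f(y)$, equation \eqref{eq:eigen} gives
\begin{equation}\label{eq:mixed}
 \frac1{|Q|}\int h_{Q'}\dd S_Q
 =\lambda(M)\int_MH_f(\nabla u_M)|u_M|^n\dd x
 =\int_{G_M}H_f\dd y.
\end{equation}
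By Minkowski's first inequality \cite[Theorem 7.2.1]{Sch}, the left-hand
side is at least $(2n+1)(|Q'|/|Q|)^{1/(2n+1)}$.
\end{proof}

\subsection{Interpolation of sublevel bodies}

By a \emph{homogeneous change of variables} we mean a homeomorphism $\Phi$
of $\R^n$, positively homogeneous of degree one, such that
\[
 \int_{\R^n}\varphi(\Phi y)J(y)\dd y=\int_{\R^n}\varphi(y)\dd y
 \qquad\text{for all Borel }\varphi\geq0.
\]
Here the Jacobian $J$ is a Borel function, homogeneous of degree zero and
bounded between positive constants.

\begin{proposition}\label{prop:core}
Let $M,K_0,K_1\in\Ke$ and $0<t<1$. Let $\Phi_0,\Phi_1$ be homogeneous
changes of variables with Jacobians $J_0,J_1$. Let $a$ be continuous and
positively homogeneous of degree one. Assume the following.
\begin{enumerate}
\item[(i)] $h_{K_j}\circ\Phi_j\leq a$ for $j=0,1$.
\item[(ii)] $J_0^{1-t}J_1^t\geq1$ almost everywhere.
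\item[(iii)] Whenever $C_j=\{u_{K_j}\leq-s_j\}$ with
$0<s_j<\max|u_{K_j}|$,
\[
 \bigl|[(h_{C_0}\circ\Phi_0)^{1-t}(h_{C_1}\circ\Phi_1)^t]\bigr|
 \geq|C_0|^{1-t}|C_1|^t.
\]
\end{enumerate}
Define
\[
 m_j=J_j^{1/(n+1)},\qquad
 P_j(y)=a(y)+m_j(y)\,D_{K_j}\Bigl(\frac{\Phi_jy}{m_j(y)}\Bigr),\qquad
 R=\frac{|[a]|}{|K_0|^{1-t}|K_1|^t}.
\]
Then
\begin{equation}\label{eq:upper}
 \int_{G_M}P_j\dd y\leq1+\int_{G_M}a\dd y,\qquad j=0,1,
\end{equation}
and
\begin{equation}\label{eq:lower}
 \left(\frac{\Theta(R)\,\lambda(M)}
 {\lambda(K_0)^{1-t}\lambda(K_1)^t}\right)^{1/(2n+1)}
 \leq\frac1{2n+1}\int_{G_M}P_0^{1-t}P_1^t\dd y.
\end{equation}
\end{proposition}

\begin{proof}
The function $m_j$ is constant on rays. Rescaling each ray by $m_j$ and
using \eqref{eq:identities}, we find
\[
 \int_{\R^n}m_jD_{K_j}\Bigl(\frac{\Phi_jy}{m_j}\Bigr)\dd y
 =\int_{\R^n}m_j^{n+1}D_{K_j}(\Phi_jy)\dd y
 =\int_{\R^n}D_{K_j}\dd y=1.
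\]
This proves \eqref{eq:upper}.

To prove \eqref{eq:lower}, write $b_j=\max|u_{K_j}|=|u_{K_j}(0)|$.
For $0<s<b_j$, put $C_j(s)=\{u_{K_j}\leq-s\}$ and
\[
 g_j(y,s)=a(y)-h_{K_j}(\Phi_jy)+h_{C_j(s)}(\Phi_jy).
\]
Convexity gives $(1-s/b_j)K_j\subset C_j(s)\subset K_j$.
Together with (i), this implies
\begin{equation}\label{eq:g-bounds}
 \max\bigl\{h_{C_j(s)}(\Phi_jy),\ (1-s/b_j)a(y)\bigr\}
 \leq g_j(y,s)\leq a(y).
\end{equation}
We also have $u_{K_j}^*\geq h_{C_j(s)}+s$. Evaluate this at
$\Phi_jy/m_j(y)$ and multiply by $m_j(y)$ to obtain
\begin{equation}\label{eq:g-P}
 g_j(y,s)+m_j(y)s\leq P_j(y).
\end{equation}

We now match the heights of the two eigenfunctions.
For $0<\tau<1$, define $s_j(\tau)\in(0,b_j)$ by
\[
 (n+1)\int_0^{s_j(\tau)}s^n|C_j(s)|\dd s=\tau I_{K_j}.
\]
The function $s_j$ is increasing and of class $C^1$. With
$A_j(\tau)=|C_j(s_j(\tau))|$, it satisfies
\begin{equation}\label{eq:heights}
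 (n+1)s_j^nA_js_j'=I_{K_j},\qquad s_j(\tau)\leq b_j\tau^{1/(n+1)}.
\end{equation}
The inequality holds because $|C_j(s)|$ decreases: its mean with respect
to $s^n\dd s$ on $(0,s_j(\tau))$ is at least its mean on $(0,b_j)$. Set
\[
 s(\tau)=s_0(\tau)^{1-t}s_1(\tau)^t,\qquad
 W_\tau=\bigl[g_0(\cdot,s_0(\tau))^{1-t}g_1(\cdot,s_1(\tau))^t\bigr].
\]
The arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
 s'=s\Bigl((1-t)\frac{s_0'}{s_0}+t\frac{s_1'}{s_1}\Bigr)
 \geq(s_0')^{1-t}(s_1')^t.
\end{equation}
By \eqref{eq:g-bounds} and \eqref{eq:heights}, the body $W_\tau$ contains
both the Wulff shape in (iii) and $(1-\tau^{1/(n+1)})[a]$.
Since $A_j\leq|K_j|$, it follows that
\begin{equation}\label{eq:W}
 \frac{|W_\tau|}{A_0(\tau)^{1-t}A_1(\tau)^t}
 \geq\max\bigl\{1,\;R(1-\tau^{1/(n+1)})^n\bigr\}.
\end{equation}

All the bodies $W_\tau$ lie in $[a]$. The closed convex hull of the
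cylinders $W_\tau\times[0,s(\tau)]$, $0<\tau<1$, thus has the form
$\{(x,r):x\in N,\ 0\leq r\leq f(x)\}$, with $N$ and $f$ as in
Lemma~\ref{lem:dual}. We have $W_\tau\subset\{f\geq s(\tau)\}$.
The layer-cake formula and \eqref{eq:heights}--\eqref{eq:W} give
\begin{equation}\label{eq:mass}
 \int_Nf^{n+1}\dd x
 \geq(n+1)\int_0^1s^n|W_\tau|\,s'\dd\tau
 \geq\Theta(R)\,I_{K_0}^{1-t}I_{K_1}^t.
\end{equation}

On the other hand, $H_f(y)=\sup_\tau(h_{W_\tau}(y)+s(\tau))$.
By (ii), H\"older's inequality for a sum of two terms, and \eqref{eq:g-P},
\[
\begin{aligned}
 h_{W_\tau}+s
 &\leq g_0^{1-t}g_1^t+(m_0s_0)^{1-t}(m_1s_1)^t\\
 &\leq(g_0+m_0s_0)^{1-t}(g_1+m_1s_1)^t
 \leq P_0^{1-t}P_1^t.
\end{aligned}
\]
Here $g_j$ is evaluated at height $s_j(\tau)$, and the exceptional null
set does not depend on $\tau$. Hence $H_f\leq P_0^{1-t}P_1^t$ almost
everywhere. Insert this bound and \eqref{eq:mass} into \eqref{eq:dual}.
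In view of \eqref{eq:normalization}, the result is \eqref{eq:lower}.
\end{proof}

To check (iii) in the plane, we use a formula of Burago and Ivanov
\cite{BI}. We include a proof of the version needed here.

\begin{lemma}\label{lem:BI}
Let $C\in\mathcal K^2_e$, and let $Y,Y'$ be independent copies of a random
vector with $h_C(Y)\leq1$. Then
\[
 \E|\det(Y,Y')|\leq\frac2{|C|}.
\]
Equality holds if $Y=\theta/h_C(\theta)$ and $\theta$ has law
$h_C\dd S_C/(2|C|)$.
\end{lemma}

\begin{proof}
Let $Z$ be the zonoid with $h_Z(x)=\E|\det(Y,x)|$. It is the Minkowski
mean of the segments $[-Y^\perp,Y^\perp]$, where $\perp$ denotes rotation
by $\pi/2$. Bilinearity of the mixed area gives
\[
 |Z|=2\,\E|\det(Y,Y')|,\qquad V(C,Z)=2\,\E h_C(Y)\leq2.
\]
The bound follows from Minkowski's inequality $V(C,Z)^2\geq|C||Z|$.
For the stated law, Cauchy's projection formula gives $Z=(2/|C|)C$,
so $|Z|=4/|C|$.
\end{proof}

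\subsection{Proof of Theorem~\ref{thm:bm}}

\begin{proof}[Proof of \eqref{eq:remainder}]
Put $K_0=K$, $K_1=L$, and $F=h_K^{1-t}h_L^t$.
Choose a finite symmetric set $X\subset\{F=1\}$ spanning $\R^n$.
In the unconditional case, choose $X$ unconditional. The polytope
\[
 M_X=\{x:\langle x,v\rangle\leq1\text{ for all }v\in X\}
\]
has polar body $\conv X$. As $X$ increases to a dense subset of $\{F=1\}$,
these polytopes decrease to $M$. By continuity of $\lambda$, of volume,
and of $\Theta$, it suffices to prove \eqref{eq:remainder} with $M_X$ in
place of $M$.

In each case we will choose a triangulation of the boundary of $\conv X$
whose vertices $v$ satisfy $F(v)\leq1$. Given such a triangulation, define
$\Phi_j$ on the cone over a simplex with vertices $v_1,\dots,v_n$ by
\begin{equation}\label{eq:PL}
 \Phi_j\Bigl(\sum_ic_iv_i\Bigr)=\sum_i\frac{c_i}{h_{K_j}(v_i)}\,v_i,
 \qquad c_i\geq0.
\end{equation}
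These linear maps agree on common faces and take each cone onto itself.
Thus $\Phi_j$ is a homogeneous change of variables.
For $y=\sum_ic_iv_i$, we have
\[
 h_{K_j}(\Phi_jy)\leq\sum_ic_i=h_{M_X}(y),\qquad
 J_0^{1-t}J_1^t=\prod_iF(v_i)^{-1}\geq1.
\]
So (i) and (ii) of Proposition~\ref{prop:core} hold with $a=h_{M_X}$.

Suppose that (iii) holds as well. Then \eqref{eq:upper} and
\eqref{eq:identities} give $\int_{G_{M_X}}P_j\dd y\leq2n+1$.
By H\"older's inequality, the right-hand side of \eqref{eq:lower} is at
most one. This is \eqref{eq:remainder} for $M_X$. It remains to choose the
triangulation and to verify (iii).

\medskip\noindent\emph{The planar case.}
Use the edges of the polygon $\conv X$. List its vertices counterclockwise
and periodically, so that $v_{i+k}=-v_i$, where $2k$ is their number.
The maps $\Phi_j$ are odd. We claim that
\begin{equation}\label{eq:det}
 |\det(y,y')|\leq
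 |\det(\Phi_0y,\Phi_0y')|^{1-t}\,|\det(\Phi_1y,\Phi_1y')|^t
 \qquad(y,y'\in\R^2).
\end{equation}
After changing the sign of $y'$, we may write
\[
 y=c_iv_i+c_{i+1}v_{i+1},\qquad y'=c'_lv_l+c'_{l+1}v_{l+1},
 \qquad i\leq l\leq i+k-1,
\]
with nonnegative coefficients. If $l=i$, then $\Phi_j$ multiplies the
determinant by its Jacobian on that cone, and \eqref{eq:det} follows from
(ii). If $l>i$, then
\[
 \det(\Phi_jy,\Phi_jy')
 =\sum_{\alpha\in\{i,i+1\}}\ \sum_{\beta\in\{l,l+1\}}
 \frac{c_\alpha c'_\beta\det(v_\alpha,v_\beta)}
      {h_{K_j}(v_\alpha)h_{K_j}(v_\beta)}.
\]
Every term is nonnegative, since $\alpha\leq\beta\leq\alpha+k$.
H\"older's inequality and $F(v_\alpha)=F(v_\beta)=1$ now give
\eqref{eq:det}.

Let $C_0,C_1\in\mathcal K^2_e$, and put
$g=(h_{C_0}\circ\Phi_0)^{1-t}(h_{C_1}\circ\Phi_1)^t$ and $W=[g]$.
Then $h_W=g$ almost everywhere with respect to $S_W$
\cite[Section 7.5]{Sch}. Let $\theta$ have law $h_W\dd S_W/(2|W|)$, and set
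\[
 Y=\frac\theta{g(\theta)},\qquad
 Y_j=\frac{\Phi_j\theta}{h_{C_j}(\Phi_j\theta)}.
\]
Define $Y',Y_j'$ from an independent copy of $\theta$.
Lemma~\ref{lem:BI}, inequality \eqref{eq:det}, and H\"older's inequality
yield
\[
\begin{aligned}
 \frac2{|W|}=\E|\det(Y,Y')|
 &\leq\bigl(\E|\det(Y_0,Y_0')|\bigr)^{1-t}
      \bigl(\E|\det(Y_1,Y_1')|\bigr)^t\\
 &\leq\frac2{|C_0|^{1-t}|C_1|^t}.
\end{aligned}
\]
This is (iii).

\medskip\noindent\emph{The unconditional case.}
Let $\R^n_+$ be the closed positive orthant, and put
$B=\conv X\cap\R^n_+$. For $S\subset\{1,\dots,n\}$, let $v^S$ be obtained
from $v$ by setting the coordinates in $S$ equal to zero.
Each $y\in B$ is dominated coordinatewise by a point
$\bar y\in\conv(X\cap\R^n_+)$, and so lies in the convex hull of the points
$\bar y^S$. Therefore
\[
 B=\conv\{v^S:v\in X\cap\R^n_+,\ S\subset\{1,\dots,n\}\}.
\]
Unconditionality gives $F(v^S)\leq F(v)=1$.

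Triangulate $\partial B$ without adding vertices, and keep the simplices in
those facets that do not contain the origin. They cover
$\partial(\conv X)\cap\R^n_+$. Their reflections give the required
triangulation, and the maps $\Phi_j$ commute with sign changes.
For $y\in\R^n_+$, all the vectors in \eqref{eq:PL} have nonnegative
coordinates. H\"older's inequality and reflection therefore give
\begin{equation}\label{eq:coordinates}
 |y_l|\leq|(\Phi_0y)_l|^{1-t}|(\Phi_1y)_l|^t,
 \qquad y\in\R^n,\quad 1\leq l\leq n.
\end{equation}

The sublevel bodies $C_0,C_1$ in (iii) are unconditional. Let
\[
 C=\bigl\{x:\ |x_l|\leq|\xi_l|^{1-t}|\eta_l|^t\text{ for all }l,
 \text{ for some }\xi\in C_0,\ \eta\in C_1\bigr\}.
\]
The Pr\'ekopa--Leindler inequality in logarithmic coordinates gives
$|C|\geq|C_0|^{1-t}|C_1|^t$; see \cite{BoL,Sar1}.
For $x\in C$, \eqref{eq:coordinates} and H\"older's inequality imply
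\[
\begin{aligned}
 \langle x,y\rangle
 &\leq\sum_l|\xi_l(\Phi_0y)_l|^{1-t}|\eta_l(\Phi_1y)_l|^t\\
 &\leq h_{C_0}(\Phi_0y)^{1-t}h_{C_1}(\Phi_1y)^t.
\end{aligned}
\]
Thus the Wulff shape in (iii) contains $C$. This proves (iii), and hence
\eqref{eq:remainder} and \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mink}}

\begin{proof}[Proof of \eqref{eq:mink}]
Let $\rho=h_L/h_K$, a function homogeneous of degree zero.
For $0<t<1$, apply Proposition~\ref{prop:core} with
\begin{equation}\label{eq:radial}
 M=K_0=K,\quad K_1=L,\quad
 \Phi_0y=\rho(y)^ty,\quad \Phi_1y=\rho(y)^{t-1}y,\quad a=\rho^th_K.
\end{equation}
Polar coordinates give $J_0=\rho^{nt}$ and $J_1=\rho^{n(t-1)}$.
Conditions (i) and (ii) hold with equality. Also,
\[
 (h_{C_0}\circ\Phi_0)^{1-t}(h_{C_1}\circ\Phi_1)^t=h_{C_0}^{1-t}h_{C_1}^t,
\]
so (iii) is \eqref{eq:logbm} for the symmetric bodies $C_0,C_1$.
By \eqref{eq:mu}, $\int_{G_K}a\dd y=2n\int\rho^t\dd\mu_K$.
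Combining \eqref{eq:upper} and \eqref{eq:lower} with H\"older's inequality
and $\Theta\geq1$, we obtain
\[
 \left(\frac{\lambda(K)}{\lambda(L)}\right)^{t/(2n+1)}
 \leq\frac1{2n+1}\left(1+2n\int_{\sph}\rho^t\dd\mu_K\right).
\]
Both sides equal one at $t=0$. Comparing their right derivatives there
gives \eqref{eq:mink}.
\end{proof}

\subsection{Equality and sharpness}

\begin{proof}[Equality in Theorem~\ref{thm:bm}]
Suppose that equality holds in \eqref{eq:main}. Then
\eqref{eq:remainder} forces $|M|\leq|K|^{1-t}|L|^t$.
Hence equality holds in \eqref{eq:logbm}, and \eqref{eq:split} follows.

Conversely, assume \eqref{eq:split}. H\"older's inequality shows that
$M$ contains $c_1^tN_1+\dots+c_r^tN_r$. Both bodies have volume
$|K|^{1-t}|L|^t$, so they coincide. Thus $L$ and $M$ are linear images of
$K$, and the rule $\lambda(TK)=|\det T|^{-2}\lambda(K)$ gives equality in
\eqref{eq:main}.
\end{proof}

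\begin{proof}[Equality in Theorem~\ref{thm:mink}]
Dilates give equality by homogeneity. Conversely, suppose that equality
holds. After dilating $L$, we may assume that
\[
 \lambda(K)=\lambda(L),\qquad\int_{\sph}\log\rho\dd\mu_K=0.
\]
Write $P_{j,t}$ for the functions associated with \eqref{eq:radial}.
Since $\int\rho^t\dd\mu_K=1+O(t^2)$, inequalities \eqref{eq:upper} and
\eqref{eq:lower} give
\[
 \int_{G_K}\frac{(1-t)P_{0,t}+tP_{1,t}-P_{0,t}^{1-t}P_{1,t}^t}{t}\dd y
 \leq Ct
\]
for small $t>0$. The integrand is nonnegative. Away from the origin,
$P_{0,t}$ and $P_{1,t}$ converge to the positive continuous functions
\[
 P_{0,0}=h_K+D_K,\qquad
 P_{1,0}(y)=h_K(y)+\rho(y)^{-n/(n+1)}D_L\bigl(\rho(y)^{-1/(n+1)}y\bigr).
\]
The integrand therefore tends to
$P_{1,0}-P_{0,0}-P_{0,0}\log(P_{1,0}/P_{0,0})$, which vanishes only where
$P_{0,0}=P_{1,0}$. By Fatou's lemma and continuity, the two functions agree
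on $G_K\setminus\{0\}$. Letting $y\to0$ in the direction $\theta$ gives
\[
 |u_K(0)|=\rho(\theta)^{-n/(n+1)}|u_L(0)|.
\]
Thus $\rho$ is constant, and the bodies are dilates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
For $p=0$, comparison of total masses gives $\lambda(K)=\lambda(L)$,
and then $\mu_K=\mu_L$. Applying \eqref{eq:mink} in both orders shows that
it is an equality.

For $p>0$, integrate $h_L^p$ against the common measure.
Jensen's inequality and \eqref{eq:mink} give
\[
 \frac{\lambda(L)}{\lambda(K)}
 =\int_{\sph}\Bigl(\frac{h_L}{h_K}\Bigr)^p\dd\mu_K
 \geq\left(\frac{\lambda(K)}{\lambda(L)}\right)^{p/(2n)}.
\]
So $\lambda(L)\geq\lambda(K)$, and the reverse inequality follows by
exchanging the bodies. Again \eqref{eq:mink} is an equality.

In both cases $K$ and $L$ are dilates with the same eigenvalue, so $K=L$.
\end{proof}

The next statement uses the fact that $\lambda$ decreases under inclusion.
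On $\Ke$ this is immediate from \eqref{eq:mink}.

\begin{corollary}[The optimal exponent]\label{cor:lp}
For $p\neq0$ and $0<t<1$, put $M_p=[((1-t)h_K^p+th_L^p)^{1/p}]$.
If $p>0$ and $K,L$ are as in Theorem~\ref{thm:bm}, then
\begin{equation}\label{eq:lp}
 \lambda(M_p)^{-1/(2n)}\geq
 \bigl((1-t)\lambda(K)^{-p/(2n)}+t\lambda(L)^{-p/(2n)}\bigr)^{1/p}.
\end{equation}
For every $p<0$ and $n\geq2$, this inequality fails for a pair of
coordinate boxes.
\end{corollary}

\begin{proof}
Let $p>0$. Write $K=\alpha K'$ and $L=\beta L'$, where
$\lambda(K')=\lambda(L')=1$. Let $\gamma$ be the right-hand side of
\eqref{eq:lp}, and put $t'=t\beta^p/\gamma^p$.
The arithmetic--geometric mean inequality gives
$M_p\supset\gamma[h_{K'}^{1-t'}h_{L'}^{t'}]$.
Now \eqref{eq:lp} follows from \eqref{eq:main}.

Let $p<0$ and $t=1/2$. Take
$K=[-2,2]\times[-\frac12,\frac12]\times[-1,1]^{n-2}$, and obtain $L$ by
exchanging the first two coordinates. The $p$-mean $c$ of $2$ and $1/2$ is
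less than one, and $M_p\subset[-c,c]^2\times[-1,1]^{n-2}$. Hence
$\lambda(M_p)\geq c^{-4}\lambda(K)>\lambda(K)=\lambda(L)$.
\end{proof}

\section{Additional remarks}

\subsection{The first variation of the eigenvalue}

The following formula justifies the definition of $\mu_K$ without any
regularity of the boundary.

\begin{proposition}\label{prop:variation}
For $K,L\in\Ke$,
\[
 \left.\frac{\dd}{\dd\varepsilon}\log\lambda(K+\varepsilon L)
 \right|_{\varepsilon=0^+}
 =-2n\int_{\sph}\frac{h_L}{h_K}\dd\mu_K.
\]
\end{proposition}

\begin{proof}
The lower bound for the difference quotient follows from \eqref{eq:mink}
for the pair $K$, $K+\varepsilon L$.

For the upper bound, define on $K+\varepsilon L$ the function
\[
 v_\varepsilon(x)=\min\{u_K(x'):x'\in K,\ x-x'\in\varepsilon L\}.
\]
It is convex and continuous, vanishes on the boundary, and has Legendre
transform $v_\varepsilon^*=u_K^*+\varepsilon h_L$.
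In the interior, its Monge--Amp\`ere measure is the image of Lebesgue
measure under $\nabla v_\varepsilon^*$. Consequently,
\[
 \int|v_\varepsilon|\det D^2v_\varepsilon
 =\int_{\R^n}\bigl(v_\varepsilon^*
   -\langle y,\nabla v_\varepsilon^*\rangle\bigr)\dd y.
\]
By Euler's identity for $h_L$, this does not depend on $\varepsilon$.

Let $Q$ be the body in Lemma~\ref{lem:dual} for $M=K$. The corresponding
body for $|v_\varepsilon|$ is $Q+\varepsilon(L\times\{0\})$.
The first variation of volume and the calculation in \eqref{eq:mixed} give
\[
 \frac1{I_K}\int|v_\varepsilon|^{n+1}\dd x
 =1+\varepsilon\int_{G_K}h_L\dd y+O(\varepsilon^2).
\]
The upper bound now follows from \eqref{eq:rayleigh} and \eqref{eq:mu}.
\end{proof}

\subsection{A limitation of the argument}

Apply Theorem~\ref{thm:mink} to the pairs $N,K$ and $N,L$, and take a convex
combination. In every dimension, we obtain
\[
 \lambda(N)\leq\lambda(K)^{1-t}\lambda(L)^t
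 \qquad\text{if }K,L,N\in\Ke\text{ and }h_N\geq h_K^{1-t}h_L^t.
\]
In particular, \eqref{eq:main} holds whenever $h_K^{1-t}h_L^t$ is a support
function. This includes all symmetric $L$ sufficiently close in $C^2$ to a
given smooth symmetric body $K$ of positive curvature.

For volume, the same reasoning gives the full logarithmic Brunn--Minkowski
inequality, because the cone-volume measure of a Wulff shape $[g]$ is
carried by $\{h_{[g]}=g\}$. The measure $\mu_{[g]}$, however, has positive
density on the whole sphere, even for a polytope. It gives mass to the
directions in which the support function falls below $g$.
The maps \eqref{eq:PL} compensate for this loss, but they move the normal
directions. Condition (iii) of Proposition~\ref{prop:core} is then no longer
an instance of \eqref{eq:logbm}. We verified it through the sign properties
behind \eqref{eq:det} and \eqref{eq:coordinates}, which are unavailable for
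a general symmetric polytope. Whether \eqref{eq:main} holds for all
$K,L\in\Ke$ when $n\geq3$ remains open.

\end{document}
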